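# The Minimum Distance from the Maximally Mixed State of PPT Bound Entangled States That Pass a Semidefinite Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every bipartite state of total dimension $N$ within Euclidean distance $r_N=1/\sqrt{N(N-1)}$ of the maximally mixed state is separable. We show that the whole separability problem reappears immediately outside this ball. For every $\varepsilon>0$ we embed all $k\otimes l$ states affinely among the states with positive partial transpose (PPT) within distance $r_N+\varepsilon$, in local dimension $k^2+2k+2l+3$. A state is separable exactly when its image is. It follows that, when both local dimensions are at least 19, the PPT bound entangled states that pass any prescribed semidefinite test have infimum distance exactly $r_N$. This covers every level of the symmetric extension hierarchy. For $n$ qudits the distance is $1/\sqrt{d^n(d^n-1)}$, even if PPT is required across every cut. Deciding separability exactly remains NP-hard in an exponentially thin shell around the ball.

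## I. INTRODUCTION

A basic question about noisy quantum systems is how mixed an entangled state can be, and whether its entanglement can still be recognized. Partial transposition detects all entanglement in $2\otimes2$ and $2\otimes3$ dimensions [1]. Larger systems have entangled PPT states, from which no entanglement can be distilled [2]. Stronger tests detect some of these bound entangled states, notably the symmetric extension hierarchy of Doherty, Parrilo and Spedalieri (DPS) [3]. One might hope that some such test is exact for states that are only slightly purer than those known to be separable.

The geometric study of this region began with Życzkowski et al. [4], who showed that the ball of radius $r_N$ about the maximally mixed state is PPT. Gurvits and Barnum [5] proved that this ball is separable. Banerjee, Patel and Panigrahi [6] asked for the minimum distance of the PPT bound entangled states and proposed the radius $(\sqrt{N(N-1)}+1)^{-1/2}$ for a ball of PPT states. That radius is too large, as we recall in Sec. II.

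Balls of PPT entangled states around other centres were constructed in [7]. Recently, Regular, Dutka and Johnston [8] found the largest central ball of bounded Schmidt number. Faisal [9] reported undistillable states that accumulate at a separable Werner state; these are detected by partial transposition. For the full state space, separability is NP-hard [10] and has no finite semidefinite description [11]. Those two theorems do not say how close to the separable ball the difficulty begins.

Here we show that it begins at the surface of the ball. Every neighbourhood of a certain point of that surface contains an exact affine copy of the separability problem of a smaller system, and the copy consists entirely of PPT states. This determines the minimum distance sought in [6] for local dimensions at least 19, and shows that no additional semidefinite test increases it.

Sec. II fixes the notation and states the known results that we use. Sec. III constructs a face of the separable cone from which the smaller system can be read off. Sec. IV places the copy next to the ball and derives the minimum distance. Sec. V concludes with open questions.

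## II. CLASSIFICATION AND GEOMETRY OF N DIMENSIONAL DENSITY MATRICES

Consider $\mathbb C^{N_A}\otimes\mathbb C^{N_B}$, with $N=N_AN_B$. An operator, normalized or not, is *separable* if it is a finite sum of product operators $\mathbf x\mathbf x^\dagger\otimes\mathbf y\mathbf y^\dagger$. A state $\rho$ is PPT if $\rho^{T_B}\ge0$. We use the distance

$$D(\rho,\sigma)=\sqrt{\operatorname{Tr}(\rho-\sigma)^2},$$

which is invariant under partial transposition.

A set has a *semidefinite representation* if it equals $\{\rho:\mathcal A(\rho,z)\ge0\text{ for some }z\}$. Here $z$ is a finite real vector and $\mathcal A$ is an affine map into Hermitian matrices of any finite size. A *semidefinite test* is such a set that contains all separable states, and a state *passes* the test if it belongs to the set. Examples are the PPT and realignment criteria, any finite list of witnesses or positive maps, each DPS level, and finite intersections of these.

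We use three known results.

* **(R1)** Every state with $D(\rho,I/N)\le r_N$ is separable [5, Corollary 3].
* **(R2)** The separable states on $\mathbb C^2\otimes\mathbb C^4$ have no semidefinite representation. This is Fawzi's Theorem 1, which builds on work of Scheiderer [11].
* **(R3)** Deciding whether a state with rational entries is separable is NP-hard under Turing reductions, the dimensions being part of the input [10].

No ball of radius larger than $r_N$ contains only PPT states. For $|\psi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $1<s\le2$, the matrix $(I-s|\psi\rangle\langle\psi|^{T_B})/(N-s)$ is a state that is not PPT. Its distance from $I/N$ is $\frac{s}{N-s}\sqrt{\frac{N-1}{N}}$, which tends to $r_N$ as $s\to1$.

We shall work near the states

$$\rho_\phi=\frac{I-|\phi\rangle\langle\phi|}{N-1},\qquad D(\rho_\phi,I/N)=r_N,\tag{1}$$

where $\phi$ is a unit product vector.

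## III. A FACE OF THE SEPARABLE CONE THAT ENCODES A SMALLER SYSTEM

Fix $k,l\ge2$ and $0<\delta\le1$, and put

$$L=2k+2l+2,\qquad E=k^2,\qquad M=1+L+E.$$

Write the vectors of the two factors of $\mathbb C^M\otimes\mathbb C^M$ as

$$\mathbf x=(x_0,x_1,\dots,x_L,u_1,\dots,u_E),\qquad \mathbf y=(y_0,y_1,\dots,y_L,v_1,\dots,v_E).$$

A *form* is a complex linear combination of the entries of $\mathbf x\mathbf x^\dagger\otimes\mathbf y\mathbf y^\dagger$. It extends uniquely to a linear functional on operators, denoted by the same letter.

We construct two real forms. The first is nonnegative, and the second is nonnegative on the zeros of the first. Using them in succession is facial reduction [12]. As in Fawzi's work [11], we calculate in the chart $x_0=y_0=1$. The block shape of the first form is related to that of the merged positive maps of [13].

### A. THE FIRST CONSTRAINT

Put $Y_j=\delta^{2j-2}y_j$ for $1\le j\le L$, and $Y_{L+1}=-Y_1$. Put $X_j=\delta^{2j-1}x_j$ for $1\le j<L$, and $X_L=x_L/\delta$. Define

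$$W_1=\sum_{j=1}^L\Big[|X_jy_0|^2+|x_0Y_j|^2-2\operatorname{Re}(X_j\bar x_0)\operatorname{Im}(Y_j\bar y_0)-2\operatorname{Im}(X_j\bar x_0)\operatorname{Re}(Y_{j+1}\bar y_0)\Big].$$

When $x_0=y_0=1$,

$$W_1=\sum_{j=1}^L\Big[(\operatorname{Re}X_j-\operatorname{Im}Y_j)^2+(\operatorname{Im}X_j-\operatorname{Re}Y_{j+1})^2\Big].$$

By scaling and continuity, $W_1\ge0$ on all product vectors.

Call a zero of $W_1$ *regular* if $x_0y_0\ne0$. We always normalize regular zeros to $x_0=y_0=1$. They are then given by

$$y_j=q_j+i\delta p_j\ \ (j\le L),\qquad x_j=p_j+i\delta q_{j+1}\ \ (j<L),\qquad x_L=\delta^{2L}p_L-i\delta q_1,\tag{2}$$

with arbitrary $p,q\in\mathbb R^L$ and $u,v\in\mathbb C^E$.

The remaining zeros are *exceptional*. Setting $x_0=0$ or $y_0=0$ in $W_1$ shows that each satisfies

$$x_0=y_0=0,\quad\text{or}\quad x_0=\dots=x_L=0,\quad\text{or}\quad y_0=\dots=y_L=0.\tag{3}$$

Call a function of $(p,q,u,v)$ *visible* if some form equals it on the regular zeros and vanishes on the exceptional ones. The visible functions make up a complex vector space that is closed under conjugation.

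**Lemma 1.** *The function $p_L^2$ is visible. So is $wQ$, whenever $Q$ is a homogeneous quadratic polynomial in $(p,q)$ and $w$ is one of $p_j,q_j,u_e,\bar u_e,v_e,\bar v_e$.*

*Proof.* The form $\delta^{-2L-1}\operatorname{Re}(x_L\bar x_0)\operatorname{Im}(y_L\bar y_0)$ represents $p_L^2$.

Consider the four families $(x_j)$, $(\bar x_j)$, $(y_j)$, $(\bar y_j)$, with $1\le j\le L$, given by Eq. (2). We claim that any two of them span all complex linear functions of $(p,q)$. This is clear for $(x,\bar x)$ and $(y,\bar y)$. With $s_j=\operatorname{Re}Y_j$ we have

$$Y_j-iX_j=s_j+s_{j+1},\qquad \bar Y_j+iX_j=s_j-s_{j+1},\qquad s_{L+1}=-s_1.$$

Since $L$ is even, the alternating sum of the first expressions is $2s_1$. The plain sum of the second expressions is also $2s_1$. In either case we recover every $s_j$, and then every $\operatorname{Im}Y_j$. This proves the claim for $(x,y)$ and $(x,\bar y)$. Conjugation gives the last two pairs.

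Given a product of two linear functions, expand one factor in $(\bar x,y)$ and the other in $(\bar x,\bar y)$. In each resulting term that contains some $\bar x_i$, expand the other factor in $(y,\bar y)$. This shows that $Q$ is a combination of the functions $y_i\bar y_j$, $\bar x_iy_j$ and $\bar x_i\bar y_j$.

If $w$ is a coordinate of $\mathbf x$, then $wQ$ is therefore represented by a combination of the forms

$$w\bar x_0\,y_i\bar y_j,\qquad w\bar x_i\,y_j\bar y_0,\qquad w\bar x_i\,y_0\bar y_j.$$

Each of these vanishes in all three cases of Eq. (3). Exchanging the parties handles the coordinates of $\mathbf y$. Linear combinations and conjugation give the remaining choices of $w$. ∎

### B. THE SECOND CONSTRAINT AND THE READOUT

The vectors of the smaller system are

$$\alpha=(p_1+ip_2,\dots,p_{2k-1}+ip_{2k})\in\mathbb C^k,\qquad \beta=(p_{2k+1}+ip_{2k+2},\dots,p_{L-3}+ip_{L-2})\in\mathbb C^l.$$

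Let $H_1,\dots,H_E$ be the standard basis of the Hermitian $k\times k$ matrices, with entries in $\{0,1,\pm i\}$ and operator norm one. Let $H^1,\dots,H^E$ be its dual basis for the trace pairing.

Define real symmetric $2k\times2k$ matrices $C_e$ by $C_e(p,p)=\alpha^\dagger H_e\alpha$, where we write $C_e(a,b)=\sum_{i,j=1}^{2k}(C_e)_{ij}a_ib_j$. These matrices are linearly independent. With $q^+_j=q_{j+1}$, set

$$f_e=C_e(p,q),\quad g_e=C_e(p,p),\quad h_e=C_e(q^+,q),\quad m_e=C_e(q^+,p),\quad f_{E+1}=0.$$

On the regular zeros,

$$\begin{aligned}C_e(x,y)&=(f_e+i\delta h_e)+i\delta(g_e+i\delta m_e),\\ C_e(x,\bar y)&=(f_e+i\delta h_e)-i\delta(g_e+i\delta m_e).\end{aligned}\tag{4}$$

The parallelogram law gives

$$\tfrac12\big(|C_e(x,y)|^2+|C_e(x,\bar y)|^2\big)=f_e^2+\delta^2g_e^2+\delta^2h_e^2+\delta^4m_e^2.\tag{5}$$

Now consider the sum of squares

$$S=(p_L-f_1)^2+\sum_{e=1}^E\delta^{4e-2}\Big(|u_e-g_e-i\delta m_e|^2+|v_e-h_e-i\delta f_{e+1}|^2\Big).$$

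Its terms of degree four in $(p,q)$ add up to the sum over $e$ of $\delta^{4e-4}$ times the right side of Eq. (5). Hence $S=S_++V$ on the regular zeros, where

$$S_+=\sum_e\delta^{4e-2}\big(|u_ey_0|^2+|x_0v_e|^2\big)+\tfrac12\sum_e\delta^{4e-4}\big(|C_e(x,y)|^2+|C_e(x,\bar y)|^2\big)$$

is a nonnegative form, and

$$V=p_L^2-2p_Lf_1-2\sum_e\delta^{4e-2}\operatorname{Re}\big[\bar u_e(g_e+i\delta m_e)+\bar v_e(h_e+i\delta f_{e+1})\big].$$

By Lemma 1, $V$ is visible. Let $W_2$ be $S_+$ plus the real part of a form representing $V$. Then $W_2=S\ge0$ on the regular zeros of $W_1$, and $W_2=S_+\ge0$ on the exceptional ones. A regular zero of $W_1$ is also a zero of $W_2$ exactly when

$$p_L=f_1,\qquad u_e=g_e+i\delta m_e,\qquad v_e=h_e+i\delta f_{e+1}.\tag{6}$$

The right sides do not involve $p_L$. These common zeros are thus freely parametrized by

$$t=(p_1,\dots,p_{L-1},q_1,\dots,q_L)\in\mathbb R^{2L-1}.$$

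Let $P_\delta(t)$ be the product operator given by Eqs. (2) and (6). It is a polynomial in $\delta$ and $t$, of degree at most eight in $t$.

Lemma 1 also shows that every entry of $\sum_e(\operatorname{Re}u_e)H^e\otimes\beta\beta^\dagger$ is visible. Representing the entries by forms defines a linear map $\Theta$ into the operators on $\mathbb C^k\otimes\mathbb C^l$. It vanishes on the exceptional zeros. Since $\sum_eg_eH^e=\alpha\alpha^\dagger$, Eq. (6) gives

$$\Theta(P_\delta(t))=\alpha\alpha^\dagger\otimes\beta\beta^\dagger.\tag{7}$$

**Lemma 2.** *If $\omega$ is separable and $W_1(\omega)=W_2(\omega)=0$, then $\Theta(\omega)$ is separable.*

*Proof.* Write $\omega$ as a sum of product operators. Since $W_1\ge0$, every term is a zero of $W_1$. Then $W_2$ is nonnegative on every term, so it too vanishes on each. The map $\Theta$ annihilates the exceptional terms. The other terms are positive multiples of operators $P_\delta(t)$, to which Eq. (7) applies. ∎

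### C. SPECTRUM OF THE OPERATORS AND OF THEIR PARTIAL TRANSPOSES

Let $\mathcal E_A=\{\mathbf x:x_0=\dots=x_{2k}=0\}$ and $\mathcal E_B=\{\mathbf y:y_0=0\}$. The product vectors in $\mathcal E_A\otimes\mathcal E_B$ are exceptional zeros with $S_+=0$.

Let $\mathcal V_\delta$ be the real span of their product operators together with all the $P_\delta(t)$. Both $W_1$ and $W_2$ vanish on $\mathcal V_\delta$.

**Lemma 3.** *For every $\omega\in\mathcal V_\delta$, both $\omega$ and $\omega^{T_B}$ have a zero eigenvalue.*

*Proof.* The $2L+3E$ expressions

$$x_jy_0,\quad x_0y_j\quad(1\le j\le L),\qquad u_ey_0,\quad x_0v_e,\quad C_e(x,y)\quad(1\le e\le E)$$

are linearly independent linear functionals of $\mathbf x\otimes\mathbf y$. They all vanish on $\mathcal E_A\otimes\mathcal E_B$.

By Eqs. (2), (4) and (6), their values on the product vector of $P_\delta(t)$ lie in the complex span of only $2L-1+3E$ functions of $t$. These are the coordinates of $t$ and the functions $f_e$, $h_e$ and $g_e+i\delta m_e$. Some nonzero functional therefore annihilates all the product vectors that generate $\mathcal V_\delta$, and so annihilates the range of $\omega$.

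Partial transposition replaces $\mathbf y$ by $\bar{\mathbf y}$. The same count then applies, using the second line of Eq. (4). ∎

## IV. DISTANCE FROM THE MAXIMALLY MIXED STATE

### A. PLACING THE ENCODED SYSTEM NEXT TO THE SEPARABLE BALL

We look for a base point in $\mathcal V_\delta$ that has zero readout and is locally equivalent to an operator close to $I-|\phi\rangle\langle\phi|$. Perturbing a projector inside a face is also how the sharpness of the radius is proved in [8, Theorem 12]. The entangled states obtained there near $\rho_\phi$ are not PPT.

Choose the coordinates of $t$ independently and uniformly from $\{-4,\dots,4\}$. Then toss a fair coin and set either $\alpha$ or $\beta$ to zero. Write $\mathbb E$ for the resulting average.

At $\delta=0$, Eqs. (2) and (6) give the independent real random vectors

$$\mathbf x=(1,p_1,\dots,p_{L-1},0,g_1,\dots,g_E),\qquad \mathbf y=(1,q_1,\dots,q_L,h_1,\dots,h_E).$$

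Thus $\mathbb EP_0=R_A\otimes R_B$, where $R_A=\mathbb E\,\mathbf x\mathbf x^T$ and $R_B=\mathbb E\,\mathbf y\mathbf y^T$. A quadratic polynomial that vanishes on a full grid of this kind vanishes identically. This lets us find the kernels of both matrices.

* The functions $1,p_1,\dots,p_{L-1},g_1,\dots,g_E$ are linearly independent on $\{\beta=0\}\cup\{\alpha=0\}$, as one sees by restricting to the two subspaces in turn. Hence $\ker R_A$ is spanned by the basis vector $|L\rangle$ of the coordinate $x_L$.
* For a nonzero symmetric matrix $C$, put $q_j=z^j$ and $\tilde q_j=w^j$. Then $C(q^+,\tilde q)+C(\tilde q^+,q)=(z+w)\sum C_{ij}z^iw^j$ is a nonzero polynomial. So the quadratic form $C(q^+,q)$ is nonzero. The $h_e$ are therefore linearly independent, and $R_B>0$.

The covariance matrix $R_B'=R_B-R_B|0\rangle\langle0|R_B$ of $\mathbf y$ is positive semidefinite and supported on $\mathcal E_B$. With $\Pi$ the projector onto $\mathcal E_A\otimes\mathcal E_B$, define

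$$\omega_\delta=\mathbb EP_\delta+|L\rangle\langle L|\otimes R_B'+\delta\,\Pi.\tag{8}$$

For $\delta>0$ this operator lies in $\mathcal V_\delta$. Also $\Theta(\omega_\delta)=0$, because $\alpha$ or $\beta$ vanishes in every term of the average.

At $\delta=0$, the local filter $G=(R_A+|L\rangle\langle L|)^{-1/2}\otimes R_B^{-1/2}$ gives

$$G\omega_0G=I-|\phi_0\rangle\langle\phi_0|,\qquad |\phi_0\rangle=|L\rangle\otimes R_B^{1/2}|0\rangle.\tag{9}$$

Here $\phi_0$ is a unit vector, since $\langle0|R_B|0\rangle=1$.

**Lemma 4.** *There is a linear map $\Lambda_\delta$ from the Hermitian operators on $\mathbb C^k\otimes\mathbb C^l$ into $\mathcal V_\delta$, polynomial in $\delta$ and vanishing at $\delta=0$, with the following property. For every state $\sigma$, every $0<\delta\le1$ and every $0<\tau\le2^{-45L}$, the operator $\omega_\delta+\tau\Lambda_\delta(\sigma)$ is separable if and only if $\sigma$ is.*

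*Proof. Construction.* Set $q=0$ and $p_{L-1}=0$. The vectors of $P_\delta(t)$ become

$$\mathbf x=|0\rangle+a+b+g,\qquad \mathbf y=|0\rangle+i\delta(a+b).$$

Here $a=\sum_{j=1}^{2k}p_j|j\rangle$ and $b=\sum_{j=2k+1}^{L-2}p_j|j\rangle$, while $g$ has the entries $g_e$ in the coordinates $u_e$. Let $F(\alpha,\beta)$ be the average of this product operator over the 16 substitutions $(\alpha,\beta)\mapsto(i^\mu\alpha,i^\nu\beta)$.

Only terms of even degree in each of $\alpha$ and $\beta$ survive the average. Each term has four vector factors, so a term of degree four in $\beta$ does not involve $\alpha$. A term of degree two in $\beta$ has degree at most four in $\alpha$. Degree four occurs only in $\delta^2gg^T\otimes bb^T$.

The part of bidegree $(2,2)$ is invariant under $\alpha\mapsto i\alpha$ and under $\beta\mapsto i\beta$. It is therefore a linear function of $\alpha\alpha^\dagger\otimes\beta\beta^\dagger$, and we take this function to be $\Lambda_\delta$. Thus

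$$\Lambda_\delta(\alpha\alpha^\dagger\otimes\beta\beta^\dagger)=F(\alpha,\beta)+F(0,0)-F(\alpha,0)-F(0,\beta)-\delta^2gg^T\otimes bb^T.\tag{10}$$

At $\delta=0$ we have $\mathbf y=|0\rangle$, and $\mathbf x\mathbf x^\dagger$ has no part of bidegree $(2,2)$. Hence $\Lambda_0=0$.

Since $g\in\mathcal E_A$ and $b\in\mathcal E_B$, Eq. (10) shows that $\Lambda_\delta$ maps into $\mathcal V_\delta$. Product operators span the Hermitian operators, so Eqs. (7) and (10) give $\Theta\Lambda_\delta(\sigma)=\sigma$ for every $\sigma$.

*Only if.* We have $\Theta(\omega_\delta+\tau\Lambda_\delta(\sigma))=\tau\sigma$, and Lemma 2 applies.

*If.* By convexity, we may take $\sigma=\alpha\alpha^\dagger\otimes\beta\beta^\dagger$ with unit vectors $\alpha,\beta$. By Eqs. (8) and (10), it suffices to prove that

$$\delta\Pi-\tau\delta^2gg^T\otimes bb^T\qquad\text{and}\qquad \mathbb EP_\delta-\tau F(\alpha,0)-\tau F(0,\beta)\tag{11}$$

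are separable.

We have $\|b\|=1$, $\|g\|^2\le k^2$ and $\tau k^2\le1$. The first operator is therefore diagonal, with nonnegative entries, in an orthonormal product basis containing the direction of $g\otimes b$.

For the second operator, use Lagrange interpolation on the nodes $-4,\dots,4$ in each free coordinate. It is exact, because $P_\delta$ has degree at most eight. Each Lagrange basis polynomial is bounded in modulus by $5^8$ on $[-1,1]$. So $F(\alpha,0)$ is a real combination of the $P_\delta(t)$ at grid points with $\beta=0$, with coefficients of modulus at most $5^{16L}$.

The coin outcome $\beta=0$ gives each of these points a weight of at least $\frac12 9^{-2L}$. Since $9\cdot5^8<2^{22}$, this weight exceeds $\tau5^{16L}$. The other coin outcome absorbs $\tau F(0,\beta)$ in the same way. The second operator in Eq. (11) is thus a nonnegative combination of product operators. ∎

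**Theorem.** *Let $N_A,N_B\ge M=k^2+2k+2l+3$, let $\phi$ be a unit product vector, and let $\varepsilon>0$. There is an injective affine map $T$ from the states on $\mathbb C^k\otimes\mathbb C^l$ to the states on $\mathbb C^{N_A}\otimes\mathbb C^{N_B}$ such that, for every $\sigma$:*

1. *$T(\sigma)$ is separable if and only if $\sigma$ is separable;*
2. *$T(\sigma)$ is PPT;*
3. *$D(T(\sigma),\rho_\phi)<\varepsilon$, and hence $D(T(\sigma),I/N)<r_N+\varepsilon$.*

*Proof.* Embed $\mathbb C^M\otimes\mathbb C^M$ as a coordinate subspace, and let $J$ be the projector onto its orthogonal complement. After a local unitary we may assume that $\phi=\phi_0$. Put

$$\Omega=G\omega_\delta G+J,\qquad \Xi(\sigma)=2^{-46L}G\Lambda_\delta(\sigma)G,\qquad c(\sigma)=1-\frac{\operatorname{Tr}\Xi(\sigma)}{\operatorname{Tr}\Omega},$$

and define

$$T(\sigma)=\frac{c(\sigma)\,\Omega+\Xi(\sigma)}{\operatorname{Tr}\Omega}.$$

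This map is affine and its values have unit trace. By Eq. (9) and $\Lambda_0=0$, we have $c(\sigma)\to1$ and $T(\sigma)\to\rho_\phi$ as $\delta\to0$, uniformly in $\sigma$. Fix $\delta>0$ so small that, for all states $\sigma$,

$$c(\sigma)\ge\tfrac12,\qquad D(T(\sigma),\rho_\phi)<\min(\varepsilon,1/N).\tag{12}$$

Together with Eq. (1), this gives statement 3.

The operator $T(\sigma)$ is a positive multiple of

$$G\big(\omega_\delta+\tau\Lambda_\delta(\sigma)\big)G+J,\qquad \tau=2^{-46L}/c(\sigma)\le2^{-45L}.\tag{13}$$

The term $J$ is separable and is removed by local projections. The filter $G$ is local and invertible. Statement 1 therefore follows from Lemma 4. Compressing $T(\sigma)$, undoing $G$ and applying $\Theta$ returns $2^{-46L}\sigma/\operatorname{Tr}\Omega$, so $T$ is injective.

It remains to prove that $T(\sigma)$ and $T(\sigma)^{T_B}$ are positive semidefinite. Each of $\rho_\phi$ and $\rho_\phi^{T_B}$ has $N-1$ eigenvalues equal to $1/(N-1)$. By Eq. (12) and Weyl's inequality, each of $T(\sigma)$ and $T(\sigma)^{T_B}$ has at least $N-1$ positive eigenvalues. Since $G$ is a real symmetric product operator, filtering by $G$ commutes with partial transposition. Eq. (13) and Lemma 3 then show that the remaining eigenvalue is zero in both cases. ∎

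### B. MINIMUM DISTANCE OF PPT BOUND ENTANGLED STATES THAT PASS A GIVEN TEST

The choice $k=2$, $l=4$ gives $M=19$.

**Corollary 1.** *Let $N_A,N_B\ge19$. For every semidefinite test $K$,*

$$\inf\big\{D(\rho,I/N):\ \rho\in K\text{ is a PPT entangled state}\big\}=\frac1{\sqrt{N(N-1)}}.\tag{14}$$

*The infimum is not attained, and these states occupy positive volume in every larger ball. Moreover, the set of separable states within distance $r$ of $I/N$ has a semidefinite representation if and only if $r\le r_N$.*

*Proof.* By (R1), every entangled state has distance greater than $r_N$.

Take $T$ from the Theorem. The set of states $\sigma$ with $T(\sigma)\in K$ has a semidefinite representation, and it contains all separable $2\otimes4$ states. By (R2), it must also contain an entangled state $\sigma$. Then $\rho=T(\sigma)$ is PPT, is entangled, passes $K$, and lies within $r_N+\varepsilon$ of $I/N$. This proves Eq. (14).

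For a small fixed $\lambda>0$, consider the states $(1-\lambda)\rho+\lambda\rho'$ with $D(\rho',I/N)\le r_N$. They fill a ball, and they are entangled because the separable set is closed. They have the other three properties by convexity.

For $r>r_N$, choose $\varepsilon<r-r_N$. The preimage under $T$ of the separable states within distance $r$ is then the set in (R2), so no representation exists. For $r\le r_N$ the set is a Euclidean ball, which has one. ∎

Since $D(\rho,I/N)^2=\operatorname{Tr}\rho^2-1/N$, every DPS level misses entangled states of purity arbitrarily close to $1/(N-1)$. The dimension needed does not depend on the level.

**Corollary 2.** *Divide $n$ qudits into groups $A$ and $B$, each of dimension at least 19, and let $K$ be a semidefinite test for this cut. Consider the states that pass $K$, are entangled across $A|B$, and are PPT across every bipartition of the qudits. Their infimum distance from the maximally mixed state is $1/\sqrt{d^n(d^n-1)}$.*

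*Proof.* Take $\phi$ to be the product of the GHZ vectors $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ on $A$ and on $B$. Every other bipartition splits $A$ or $B$, so the Schmidt coefficients $\gamma_i$ of $\phi$ across it satisfy $\gamma_i^2\le\frac12$.

The nonzero eigenvalues of the corresponding partial transpose of $|\phi\rangle\langle\phi|$ are $\gamma_i^2$ and $\pm\gamma_i\gamma_j$ for $i<j$ [4]. That partial transpose of $\rho_\phi$ is therefore at least $I/(2N-2)$. For $\varepsilon<1/(2N)$, all the states $T(\sigma)$ are PPT across every cut. The proof of Eq. (14) now applies. ∎

**Corollary 3.** *Deciding separability of a rational state reduces in polynomial time to deciding it for a rational PPT state with $D(\rho,I/N)<r_N+2^{-N}$. The latter problem is therefore NP-hard.*

*Proof.* Take $N_A=N_B=M$, $\phi=\phi_0$ and $\varepsilon=2^{-N}$. The operator $\omega_\delta$ and the map $\Lambda_\delta$ are polynomials in $\delta$ of degree $O(L)$. Their coefficients, and the entries of $R_A$ and $R_B$, have rational real and imaginary parts computable in time polynomial in $L$. Indeed, they require only the expansion of polynomials of degree at most eight in $t$, and moments of independent grid variables.

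A positive definite rational matrix of polynomial bit size has smallest eigenvalue at least $2^{-\mathrm{poly}(L)}$. Hence $\|G\|$ and $\|G^{-1}\|$ are at most $2^{\mathrm{poly}(L)}$. It follows that Eq. (12) holds with $\delta=2^{-\mathrm{poly}(L)}$, even after the two factors of $G$ are replaced by rational symmetric approximations to polynomially many bits.

The rest of the proof of the Theorem uses only Eq. (12) and the fact that $G$ is a real, symmetric, invertible product operator. The resulting map $T$ is thus a polynomial-time reduction, and (R3) applies. ∎

Corollary 3 concerns exact membership. The map $T$ contracts distances exponentially, so we make no claim about hardness at inverse-polynomial accuracy.

## V. CONCLUSION

We have embedded the $k\otimes l$ separability problem, exactly and affinely, among the PPT states in an arbitrarily thin shell around the Gurvits–Barnum ball. For local dimensions at least 19, PPT bound entangled states approach the distance $1/\sqrt{N(N-1)}$, and they still do so after any semidefinite test has been imposed. This distance is also the exact radius beyond which separability ceases to have a semidefinite description.

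The number 19 comes from the construction, and we do not claim that it is optimal. We leave open whether Eq. (14) holds for every semidefinite test already in $3\otimes3$ dimensions. We also leave open the minimum distance when one party is a qubit, since our encoding needs additional coordinates on both sides.
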